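\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\area}{\operatorname{area}}

\title{Epimorphisms and Crossing Numbers of Alternating Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $K_1\ge_d K_2$ if the group of the knot $K_1$ maps onto the group of $K_2$, sending meridian to meridian and the longitude to the $d$-th power of the longitude. Hoste and Shanahan used boundary slopes to show that $cr(K_1)\ge |d|\,cr(K_2)$ when $K_1$ is a 2-bridge knot. We prove that, up to a universal constant, this inequality holds for every knot $K_1$, provided that $K_2$ is alternating. A family of closed 3-braids shows that the constant cannot be dropped. The main step applies to any hyperbolic $K_2$: its volume and the total meridian length of its Margulis tubes are at most a constant times $cr(K_1)/|d|$.
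\end{abstract}

\maketitle

\section{Introduction}

When the group of one knot maps onto the group of another, one expects the first knot to be the more complicated of the two. Following Silver and Whitten \cite{SW}, write $K_1\ge K_2$ if there is such an epimorphism $\phi$ preserving peripheral structure. For nontrivial knots, Hoste and Shanahan \cite{HS} show that meridians and longitudes may be chosen so that $\phi(\mu_1)=\mu_2$ and $\phi(\lambda_1)=\lambda_2^d$, and they then write $K_1\ge_d K_2$. Up to sign, $d$ is the degree of the corresponding map of knot exteriors. For example, a satellite lies above its pattern with $d=1$, and a knot of period $n$ lies above its quotient with $d=n$.

Much of the expectation has been confirmed. When $d\ne0$, neither simplicial volume \cite{T} nor genus \cite{G} can increase from $K_1$ to $K_2$. S\'anchez-Peralta \cite{SP} recently proved the genus inequality for all epimorphisms, and Agol and Liu \cite{AL} proved that only finitely many knots lie below a given one. Far less is known about the crossing number $cr(K)$. The following question is raised for degree one maps in \cite{BBRW}, where the version for epimorphisms is credited to Kitano.

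\begin{question}\label{question}
Does $K_1\ge K_2$ imply that $cr(K_1)\ge cr(K_2)$?
\end{question}

If $K_1$ is a 2-bridge knot, then Hoste and Shanahan prove the stronger inequality
\begin{equation}\label{HSineq}
cr(K_1)\ge |d|\,cr(K_2),
\end{equation}
and Suzuki \cite{Su} shows that $cr(K_1)\ge 3\,cr(K_2)$ when the knots are distinct. If $K_2$ is a connected summand of $K_1$, then Lackenby \cite{L2} proves that $cr(K_1)\ge cr(K_2)/152$. Each of these results needs detailed knowledge of $K_1$ or of the map. For arbitrary $K_1$ and alternating $K_2$, the best published estimate that we know comes from the determinant: $cr(K_2)\le\det K_2\le\det K_1\le 2^{cr(K_1)}$. Our main result replaces this exponential bound by a linear one.

\medskip
\noindent{\bf Theorem \ref{main}.} {\it There is a universal constant $C$ such that, if $K_1\ge_d K_2$ and $K_2$ is alternating, then $|d|\,cr(K_2)\le C\,cr(K_1)$.}
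\medskip

Nothing is assumed about $K_1$, and $K_2$ need not be prime. The proof rests on our second result, which has nothing to do with alternating diagrams. Here $m(J)$ is the sum of the meridian lengths of the Margulis tubes around the short geodesics in the complement of $J$.

\medskip
\noindent{\bf Theorem \ref{tubes}.} {\it There is a universal constant $C'$ such that, if $J_1,\dots,J_r$ are hyperbolic knots and $K_1\ge_d J_1\#\cdots\#J_r$, then}
$$|d|\sum_{j}\big(\vol(J_j)+m(J_j)\big)\le C'\,cr(K_1).$$

The bound on volume is classical; the content is the bound on $m$. It gives a polynomial lower bound on the lengths of closed geodesics (Corollary~\ref{systole}). In Section~6 we show that (\ref{HSineq}) itself fails for a knot with at most 14 crossings, so some constant is needed in Theorem~\ref{main}. We do not settle Question~\ref{question}, and our results say nothing when $d=0$.

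Several of the ideas we use are borrowed. Straightening of simplices is due to Gromov and Thurston \cite{T}, and integration of a 1-form along straightened edges goes back to Barge and Ghys \cite{BG}. Lemma~\ref{simplex} is close to Marasco's work on cup products \cite{Ma}. Linking numbers of closed 2-forms were studied by Arnold \cite{A} and related to crossing numbers by Freedman and He \cite{FH}. The twisting of Margulis tubes is related to signatures in \cite{DJLT}, and the use of $\rho$-invariants to bound complexity from below follows Cheeger and Gromov \cite{CG} and Cha \cite{Cha}.

\section{Preliminaries}

We write $X(K)$ for the exterior of $K$ and $\Sigma(K)$ for the double cover of $S^3$ branched over $K$. The notations $x\lesssim y$ and $O(y)$ always refer to universal constants. Since knot exteriors are aspherical, $K_1\ge_dK_2$ gives a map of pairs $(X(K_1),\partial)\to(X(K_2),\partial)$ of degree $\pm d$ taking meridian to meridian.

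If $K$ is hyperbolic, let $M(K)$ be $S^3-K$ with its complete hyperbolic metric, and let $\vol(K)$ be its volume. Fix a Margulis constant $\epsilon\le1$. By \cite{Mey} there is $\epsilon_0<\epsilon$ such that each simple closed geodesic shorter than $\epsilon_0$ is the core of a component $V$ of the $\epsilon$-thin part with radius $R\ge3$. We call these components the {\it tubes} of $K$. The meridian of $V$ has length $2\pi\sinh R$ on the flat torus $\partial V$, and $m(K)$ is the sum of these lengths over all tubes.

The {\it collar} of $V$ is the set of its points within distance 2 of $\partial V$. Every essential curve on $\partial V$ has length at least $\epsilon$, and the parallel tori in the collar are uniformly bi-Lipschitz to $\partial V$. In particular $\area(\partial V)\lesssim\vol(V)$. The same remarks apply to the $\epsilon$-thin cusp. On its boundary the meridian of $K$ has length at most $2\pi$, by the $2\pi$-theorem \cite{BH}.

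The three parts of the next theorem come from \cite{Men}, \cite{L1} and \cite{G}, respectively. A {\it twist region} of a diagram is a maximal chain of bigons, or a crossing that meets no bigon.

\begin{theorem}[Menasco, Lackenby, Gabai]\label{known}\
\begin{enumerate}
\item[{\it i}.] A nontrivial alternating knot is a connected sum of alternating knots, each of which is hyperbolic or a $(2,n)$ torus knot.
\item[{\it ii}.] A hyperbolic alternating knot $K$ has a reduced, prime, alternating diagram with $t\lesssim\vol(K)$ twist regions.
\item[{\it iii}.] If $K_1\ge_dK_2$ and $K_2$ is nontrivial, then the genera satisfy $2g(K_1)-1\ge|d|(2g(K_2)-1)$.
\end{enumerate}
\end{theorem}

We also need the Atiyah--Patodi--Singer invariant $\rho(N,\chi)$ of a closed oriented 3-manifold $N$ and a character $\chi:H_1(N)\to U(1)$. A family of metrics has {\it bounded geometry} if the injectivity radius is uniformly bounded below, and the curvature and each of its covariant derivatives are uniformly bounded. Let $h$ be the function of period 1 with $h(a)=a(1-a)$ for $0\le a\le1$.

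\begin{theorem}[Atiyah--Patodi--Singer, Casson--Gordon, Cheeger--Gromov]\label{rho}\
\begin{enumerate}
\item[{\it i}.] If $\chi$ is a character on a compact oriented 4-manifold $E$, then $\rho(\partial E,\chi)$ is the signature of $E$ minus its $\chi$-twisted signature.
\item[{\it ii}.] If $N$ is the circle bundle over $S^2$ with Euler number $e$, and $\chi$ sends the fiber to $\exp(2\pi ia)$, then $\rho(N,\chi)=\pm2e\,h(a)+O(1)$. The sign depends only on orientation conventions.
\item[{\it iii}.] For metrics of bounded geometry, $|\rho(N,\chi)|$ is at most a constant times $\vol(N)$. The constant depends only on the geometric bounds.
\end{enumerate}
\end{theorem}

Part ({\it i}) is in \cite{APS}, and ({\it ii}) is a case of \cite[Lemma 3.1]{CaG}. Part ({\it iii}) is the estimate of \cite{CG}, given for general Dirac operators in \cite{R}. It is independent of $\chi$ for the following reason. The invariant is the difference of the integrals $\pi^{-1/2}\int_0^\infty s^{-1/2}\operatorname{Tr}(De^{-sD^2})\,ds$ for the twisted and untwisted odd signature operators $D$. For each operator the range $s\ge1$ contributes at most $\operatorname{Tr}e^{-D^2}$, which is bounded by a constant times the volume. For $s\le1$ the two kernels differ on the diagonal by an exponentially small amount, because the operators are isomorphic over balls of a fixed radius \cite{CGT}.

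\section{Linking numbers and maps of nonzero degree}

For closed 2-forms $\omega$ and $\omega'$ on $S^3$, define
$$\lk(\omega,\omega')=\int_{S^3}\eta\wedge\omega',\qquad\text{where } d\eta=\omega.$$
This does not depend on $\eta$. It applies to closed forms with compact support in $M(K)$, extended by zero. In this section we bound such linking numbers for the smaller knot using a diagram of the larger one. The first lemma contains all that we need from the diagram.

\begin{lemma}\label{triangulation}
If $K$ is nontrivial, then $X(K)$ has a triangulation with $O(cr(K))$ tetrahedra and a vertex $p$ with the following property. Let $q$ be a real 1-cochain such that $|\delta q|\le1$, $\delta q=0$ on $\partial X(K)$, and $q$ vanishes on the meridian. Then there is a 0-cochain $u$ such that $|q+\delta u|\le11$ on every edge not containing $p$.
\end{lemma}

\begin{proof}
Take a minimal diagram on $S^2$. Build a regular neighborhood of it from one square at each crossing and a row of three squares along each edge. Cone off the complementary regions and subdivide, obtaining a triangulation of $S^2$ with $O(cr(K))$ triangles. Triangulate $S^2\times[0,5]$ as a stack of five layers of prisms, with no vertices between the integer heights. Cone the top to a point $p'$ and the bottom to a point $p$. This triangulates $S^3$.

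A tubular neighborhood of $K$ is the following subcomplex. Over each crossing square take the boxes of heights $[1,2]$ and $[3,4]$. Over the first and last square of each edge take the box at the height of the adjacent strand, and over the middle square take the box of heights $[1,4]$. The closure of the complement is $X(K)$.

The restriction of $q$ to $\partial X(K)$ is a cocycle that vanishes on the meridian, so it extends to a cocycle on the tubular neighborhood. Thus we may assume that $q$ is defined on $S^3$, with $|\delta q|\le1$. For a vertex $v\ne p$, let $u(v)$ be the value of $q$ on the vertical path from $v$ up to $p'$, and let $u(p)=0$. An edge $e$ not containing $p$ lies in a vertical strip of 11 triangles, consisting of everything from height 0 up to $p'$ over one edge of $S^2$. Now $(q+\delta u)(e)$ is the value of $q$ on the cycle formed by $e$ and the two vertical paths. This cycle is zero or bounds a subdisk of the strip.
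\end{proof}

Next we consider a single geodesic simplex. Let $\eta$ be a 1-form and $\omega'$ a closed 2-form on $\mathbb H^3$, with $|d\eta|\le1$ and $|\omega'|\le1$ pointwise. Using brackets for oriented geodesic simplices, define cochains
$$Q(x,y)=\int_{[x,y]}\eta,\qquad W(x,y,z)=\int_{[x,y,z]}\omega',\qquad B(x,y,z)=\int_{[x,y,z]}Q(x,\cdot)\,\omega'.$$

\begin{lemma}\label{simplex}
For every geodesic simplex $\sigma=[x_0,x_1,x_2,x_3]$,
$$\Big|\int_\sigma\eta\wedge\omega'-\delta B(\sigma)-Q(x_0,x_1)W(x_1,x_2,x_3)\Big|\le4\area[x_1,x_2,x_3].$$
\end{lemma}

\begin{proof}
The area of a hyperbolic triangle is at most $\pi$, and also at most the length of any side. The volume of a tetrahedron is at most half the area of any face. By Stokes' theorem,
$$\delta Q(x,y,z)=Q(x,y)+Q(y,z)-Q(x,z)$$
is bounded by $\area[x,y,z]$. Letting $z$ tend to $y$, we see that the form $\eta_0=\eta-dQ(x_0,\cdot)$ has norm at most 1. Applying Stokes' theorem again,
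$$\int_\sigma\eta\wedge\omega'=\int_\sigma\eta_0\wedge\omega'+\int_{\partial\sigma}Q(x_0,\cdot)\,\omega'.$$
The first term on the right is at most $\vol(\sigma)$ in absolute value. In the second, the three faces containing $x_0$ give their terms of $\delta B(\sigma)$. On the remaining face substitute
$$Q(x_0,y)=Q(x_1,y)+Q(x_0,x_1)-\delta Q(x_0,x_1,y).$$
This gives the last term of $\delta B(\sigma)$, the product $Q(x_0,x_1)W(x_1,x_2,x_3)$, and an error of at most $\pi\area[x_1,x_2,x_3]$. Finally, $\pi+1/2<4$.
\end{proof}

\begin{theorem}\label{linking}
Suppose that $J_1,\dots,J_r$ are hyperbolic and $K_1\ge_dJ_1\#\cdots\#J_r$. Let $\omega_j$ and $\omega_j'$ be closed 2-forms on $M(J_j)$ with compact support and pointwise norm at most 1. Then
$$\Big|d\sum_j\lk(\omega_j,\omega_j')\Big|\lesssim cr(K_1)\qquad\text{and}\qquad|d|\sum_j\vol(J_j)\lesssim cr(K_1).$$
\end{theorem}

\begin{proof}
The reader may first take $r=1$, in which case there is only one piece $Y$ below and $\pi_Y$ is the identity.

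Let $\eta_j$ be a primitive of $\omega_j$ on $S^3$. Let $U_j\subset M(J_j)$ be a horoball neighborhood of the cusp that misses the supports of $\omega_j$ and $\omega'_j$. On $U_j$ the form $\eta_j$ is closed, and its integral over the meridian is zero. Identify $X(J_j)$ with the part of $M(J_j)$ cut off by the horotorus at depth $s$ in $U_j$. We will choose $s$ later.

Glue the $X(J_j)$ together along one meridian $\mu$ on the boundary of each. Call the result $Z$, and let $\partial Z$ be the union of the boundary tori. Collapsing the decomposing annuli maps the exterior of the connected sum to $Z$. We therefore have a map
$$f:(X(K_1),\partial)\to(Z,\partial Z),\qquad f_*[X(K_1)]=\pm d\sum_j[X(J_j)],$$
taking the meridian to $\mu$. Triangulate $X(K_1)$ as in Lemma~\ref{triangulation}, with $n$ tetrahedra, and order the vertices so that $p$ is last. After a homotopy of pairs, $f$ takes every vertex to one point $*\in\mu$.

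The universal cover $\widetilde Z$ is made of {\it pieces}, each the universal cover of some $X(J_j)$ and so a subset of a copy of $\mathbb H^3$. They are glued along {\it lines}, the lifts of $\mu$. The incidence graph of pieces and lines is a tree. A retraction $Z\to\mu$ lifts to a map $\tau:\widetilde Z\to\mathbb R$ that is a homeomorphism on every line. For each piece $Y$ define a retraction $\pi_Y:\widetilde Z\to Y$ as follows. If $x\notin Y$, take the line of $Y$ that separates $x$ from $Y$, and let $\pi_Y(x)$ be the point of this line with the same value of $\tau$.

Given a singular simplex in $Z$, lift it, apply each $\pi_Y$, and project the results to the manifolds $M(J_j)$. All but finitely many of them lie in the $U_j$. Their sum defines a chain map
$$C_*(Z,\partial Z)\to\bigoplus_jC_*(M(J_j),U_j)$$
which is the inclusion on simplices contained in one $X(J_j)$. Horoballs are convex, so we may follow this map by straightening without changing it on homology. For a simplex $\sigma$ of $X(K_1)$, let $\sigma_Y$ be the geodesic simplex obtained from $f|_\sigma$ and $\pi_Y$. Then the tetrahedra $\sigma_Y$, with signs, form relative cycles of degree $\pm d$ in the pairs $(M(J_j),U_j)$, the sign being the same for all $j$.

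The vertices of a lifted tetrahedron $\sigma$ lie on lines, which span a finite subtree. If $Y$ is outside this subtree, then the vertices of $\sigma_Y$ are lifts of $*$ on a single line. In this case $\sigma_Y$ lies in a horoball, $Q$, $W$ and $B$ vanish on its faces, and we discard it. Now fix a triangular face of $\sigma$. For all but at most one of the remaining pieces $Y$, two vertices of this face project to the same line. Their distance tends to zero as $s\to\infty$, and so does the area of the projected face. Hence we may choose $s$ so that, for each face of each $\sigma$, the corresponding faces of the remaining $\sigma_Y$ have total area at most 4.

It follows that $\sum_Y\vol(\sigma_Y)\le2$, and so $|d|\sum_j\vol(M(J_j)-U_j)\le2n$. Since the $U_j$ may be arbitrarily small, this proves the second inequality.

For the first, use the lifts of $\eta_j$ and $\omega_j'$ to define simplicial cochains on $X(K_1)$, of degrees 1, 2, 2 and 3, by
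$$q(\sigma)=\sum_YQ(\sigma_Y),\quad w(\sigma)=\sum_YW(\sigma_Y),\quad b(\sigma)=\sum_YB(\sigma_Y),\quad\theta(\sigma)=\sum_Y\int_{\sigma_Y}\eta_j\wedge\omega_j'.$$
Then $w$ is a cocycle and $\langle\theta,[X(K_1)]\rangle=\pm d\sum_j\lk(\omega_j,\omega_j')$. By the choice of $s$ and Lemma~\ref{simplex},
\begin{equation}\label{bounds}
|\delta q|\le4,\qquad|w|\le4,\qquad|\theta-\delta b-q\smile w|\le16.
\end{equation}

If $\sigma\subset\partial X(K_1)$, then each $\sigma_Y$ lies in a horoball. So $\delta q$, $w$ and $b$ vanish on the boundary. Consider an edge loop in $\partial X(K_1)$ representing the meridian. Since $\mu$ is central in $\pi_1(\partial Z)$, the image of this loop lifts to a path whose ends are lifts of $*$ on one line. Each projection of this path stays in one horoball, where the lift of $\eta_j$ is closed. Thus $q$ vanishes on the meridian.

Lemma~\ref{triangulation} now gives $u$ with $|q+\delta u|\le44$ on all edges not containing $p$. As $b$ and $w$ vanish on the boundary, both $\delta b$ and $\delta u\smile w=\delta(u\smile w)$ vanish on $[X(K_1)]$. By (\ref{bounds}),
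$$\big|\langle\theta,[X(K_1)]\rangle\big|\le16n+\big|\langle(q+\delta u)\smile w,[X(K_1)]\rangle\big|.$$
The cup product evaluates $q+\delta u$ only on the first edge of each tetrahedron, and this edge never contains $p$. The last term is therefore at most $44\cdot4n$.
\end{proof}

\section{Short geodesics of the smaller knot}

We now apply Theorem~\ref{linking} to forms supported in the collars of the tubes.

\begin{theorem}\label{tubes}
There is a universal constant $C'$ such that, if $J_1,\dots,J_r$ are hyperbolic knots and $K_1\ge_d J_1\#\cdots\#J_r$, then
$$|d|\sum_{j}\big(\vol(J_j)+m(J_j)\big)\le C'\,cr(K_1).$$
\end{theorem}

\begin{proof}
It remains only to bound the $m(J_j)$. Let $V$ be a tube of $J_j$, with radius $R$, and let $x$ denote distance from its core. Let $\zeta$ and $\xi$ be the meridian and preferred longitude of the solid torus $V\subset S^3$, realized as geodesics on $\partial V$, with lengths $|\zeta|$ and $|\xi|$. Let $\alpha$ and $\beta$ be the parallel unit 1-forms on $\partial V$ with $\int_\zeta\alpha=|\zeta|$ and $\int_\xi\beta=|\xi|$, and extend them radially over the collar. Fix a smooth function $\psi$ with support in $(0,1)$ and integral 1, and put
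$$\omega_V=\psi(x-R+2)\,dx\wedge\alpha,\qquad\omega_V'=\psi(x-R+1)\,dx\wedge\beta.$$
These forms are closed and have norm $O(1)$.

A primitive $\eta$ of $\omega_V$ on $S^3$ is closed outside the smaller tube $\{x\le R-1\}$. Stokes' theorem, applied to a meridian disk of $V$ and to a Seifert surface for $\xi$, gives $\int_\zeta\eta=\pm|\zeta|$ and $\int_\xi\eta=0$. Hence
$$\lk(\omega_V,\omega_V')=\pm\int_{\partial V}\eta\wedge\beta=\pm\Big(\int_\zeta\eta\int_\xi\beta-\int_\xi\eta\int_\zeta\beta\Big)=\pm|\zeta|\,|\xi|.$$
After negating $\omega'_V$ if necessary, $\lk(\omega_V,\omega_V')\ge\epsilon|\zeta|$.

Choose a sign $s_V$ for each tube of $J_j$, and let $\omega_j=\sum s_V\omega_V$ and $\omega_j'=\sum s_V\omega_V'$. The tubes are disjoint, so these forms also have norm $O(1)$. When $\lk(\omega_j,\omega'_j)$ is averaged over all choices of signs, the terms involving two different tubes cancel. So for some choice $\lk(\omega_j,\omega_j')\ge\epsilon\,m(J_j)$, and Theorem~\ref{linking} completes the proof.
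\end{proof}

\begin{corollary}\label{systole}
If $K_1\ge_dK_2$ and $K_2$ is hyperbolic, then the length $\ell$ of any closed geodesic in $M(K_2)$ satisfies $d^2/cr(K_1)^2\lesssim\ell$.
\end{corollary}

\begin{proof}
Since $|d|\lesssim cr(K_1)$, we may assume that the geodesic is the core of a tube $V$. The area of $\partial V$ is $|\zeta|\,\ell\cosh R\le|\zeta|^2\ell$. It is also at least $\sqrt3\,\epsilon^2/2$. Now apply Theorem~\ref{tubes}.
\end{proof}

The exponent 2 cannot be improved, even when $K_1=K_2$. By \cite{NZ}, the twist knot with $n$ crossings has a geodesic of length comparable to $1/n^2$.

\section{Alternating knots}

To deduce Theorem~\ref{main} we must bound the crossing number of a hyperbolic alternating knot $K$ by $\vol(K)+m(K)$. We compare both quantities with $\rho$-invariants of $\Sigma(K)$.

\begin{lemma}\label{upper}
If $K$ is hyperbolic, then $|\rho(\Sigma(K),\chi)|\lesssim\vol(K)+m(K)$ for every character $\chi$.
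\end{lemma}

\begin{proof}
By Theorem~\ref{rho}({\it iii}), it is enough to give $\Sigma(K)$ a metric of bounded geometry and volume $O(\vol(K)+m(K))$. Remove from $M(K)$ the tubes and the $\epsilon$-thin cusp, except for their collars. Adjust the metric in the collars to be a product near the boundary, and pass to the 2-fold cyclic cover. The result has bounded geometry, and $\Sigma(K)$ is obtained from it by Dehn filling. The boundary tori have total area $O(\vol(K))$ and systoles bounded below. The filling slopes have total length at most $2m(K)+4\pi$. So it suffices to fill one such torus $T$, of area $A$, along a slope $\zeta$ using volume $O(A+|\zeta|)$.

Let $x,y$ be a shortest basis of $H_1(T)$, with $|x|\le|y|$. The angle between $x$ and $y$ lies in $[\pi/3,2\pi/3]$, so $\zeta=ax+by$ with $|a|+|b|\lesssim|\zeta|$. We attach products of $T$ with intervals, carrying metrics $ds^2+g_s$ in which the flat metric $g_s$ varies smoothly at a uniformly bounded rate. First make $x$ and $y$ perpendicular, then shrink $|y|$ to $|x|$, and then bring both lengths to 1. In the last two stages we let the area change exponentially, so all of this uses volume $O(A)$. The torus is now a unit square. By the Euclidean algorithm, at most $|a|+|b|$ elementary changes of basis make $\zeta$ a basis vector. Each is realized by a fixed block $T\times[0,1]$ with square ends. Finish with a fixed solid torus.
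\end{proof}

Exact formulas for the next invariant are given, under additional hypotheses, in \cite{CF} and \cite{To}. We need only an estimate, which we prove directly.

\begin{lemma}\label{surgery}
Let $L$ be a link with at most $k$ components that has a diagram with at most $k$ crossings. Let $N$ be obtained by surgery on $L$ with integer framings $f_j$. Suppose that a character $\chi$ of $N$ has finite order and sends the $j$-th meridian to $\exp(2\pi ia_j)$. Then
$$\rho(N,\chi)=\pm2\sum_jf_j\,h(a_j)+O(k).$$
\end{lemma}

\begin{proof}
At most $k$ crossing changes turn $L$ into an unlink. So its components bound immersed disks in $B^4$ with at most $k$ double points. Together with the cores of the 2-handles, these form spheres in the trace of the surgery. A regular neighborhood of the spheres is a plumbing of disk bundles, with Euler numbers $e_j$ satisfying $\sum|e_j-f_j|\le2k$. Let $P$ be its boundary and $E$ its exterior, which is a cobordism from $P$ to $N$.

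The first homology of the complement of the disks in $B^4$ is freely generated by the meridians, so $\chi$ extends over $E$. The group $\pi_1(E)$ is generated by the Wirtinger generators of $L$ and meridians of the unlink. The Euler characteristic of $E$ and its number of boundary components are also $O(k)$. By duality, all Betti numbers of $E$, twisted or not, are $O(k)$. Theorem~\ref{rho}({\it i}) gives $\rho(N,\chi)=\rho(P,\chi)+O(k)$.

Let $\nu$ be the order of $\chi$. Let $S_j$ be the circle bundle over $S^2$ with Euler number $-\nu e_j$. It carries a character sending the fiber to $\exp(2\pi ia_j)$. Take $\nu$ copies of $P$, and for each $j$ join $S_j$ by a fiber sum to the $j$-th circle bundle in every copy. A fiber sum is realized by attaching $S^1\times D^2\times[0,1]$, that is, a 1-handle and a 2-handle, and the characters extend over these handles. Each fiber sum therefore changes the total $\rho$-invariant by at most 2.

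The result bounds a plumbing of spheres with all Euler numbers zero and at most $\nu k$ plumbing points. It is a union of $O(\nu k)$ blocks $F\times S^1$, where $F$ is a disk, an annulus or a pair of pants. The gluing maps preserve or interchange the two factors of the boundary tori. It thus has a metric of bounded geometry and volume $O(\nu k)$, and so
$$\nu\,\rho(P,\chi)+\sum_j\rho(S_j,\chi)=O(\nu k).$$
Apply Theorem~\ref{rho}({\it ii}) to the $S_j$ and divide by $\nu$.
\end{proof}

\begin{lemma}\label{lower}
Suppose that a hyperbolic knot $K$ has a reduced, prime, alternating diagram with $c$ crossings and $t$ twist regions. Then $|\rho(\Sigma(K),\chi)|\ge c/16-O(t)$ for some character $\chi$.
\end{lemma}

\begin{proof}
Color the regions of the diagram black and white. Each crossing lies in exactly one twist region. Call a twist region {\it series} if it has black bigons, and {\it parallel} otherwise. Interchanging the colors if necessary, we may assume that the parallel regions contain at least $c/2$ crossings. Let $\Gamma$ be the plane graph with a vertex for each black region that is not a bigon and an edge for each twist region. It is connected. It has no loops, because the diagram is prime and $K$ is not a torus knot. Orient its edges, and let $n_e$ be the number of crossings in the edge $e$.

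We use the surgery description of $\Sigma(K)$ given by the black surface \cite{AK}. Choose a root vertex, and around each other vertex $v$ draw a small 0-framed circle $U_v$ in the plane. For an edge $e$ from $v$ to $w$, let $C_e$ be the boundary of a thin vertical rectangle along $e$. It links $U_v$ and $U_w$, when these are present, with linking numbers $1$ and $-1$. A band of the black surface with $n$ half twists gives such a circle with framing $n$. Since the diagram is alternating, all half twists have the same sign, which we take to be positive.

A series edge is one band, so $C_e$ has framing $n_e$. A parallel edge consists of $n_e$ bands and gives $n_e$ parallel circles with framing 1. These are equivalent to $C_e$ with coefficient $1/n_e$, and hence to $C_e$ with framing 0 together with a meridian $C_e'$ of $C_e$ with framing $-n_e$. The resulting link has at most $3t$ components and a diagram with at most $6t$ crossings.

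Put $\kappa_e=1/n_e$ for series edges and $\kappa_e=n_e$ for parallel edges. Let $u$ be a real function on the vertices that vanishes at the root, and write $\nabla u(e)=u(w)-u(v)$. Assign the numbers
$$u(v),\qquad\kappa_e\nabla u(e),\qquad\nabla u(e)$$
to the meridians of $U_v$, $C_e$ and $C_e'$, respectively. These satisfy the homology relations coming from $C_e$ and $C'_e$. They satisfy those coming from the $U_v$ modulo 1 provided that the flow $\kappa\nabla u$ has integral divergence at every vertex. In that case they define a character $\chi$ of the finite group $H_1(\Sigma(K))$, and Lemma~\ref{surgery} gives
\begin{equation}\label{formula}
\pm\tfrac12\,\rho(\Sigma(K),\chi)=\sum_{\rm parallel}n_e\,h(\nabla u(e))-\sum_{\rm series}n_e\,h(\nabla u(e)/n_e)+O(t).
\end{equation}

We now choose $u$ to make the first sum large and the second small. By averaging, there is a function $u_0$ with values in $\{0,1/2\}$ such that the parallel edges with $\nabla u_0(e)\ne0$ contain at least $c/4$ crossings. Give functions on the edges the norm $\|x\|^2=\sum\kappa_ex(e)^2$. For a parallel edge let $y(e)$ be a multiple of $1/n_e$ nearest to $\nabla u_0(e)$, and for a series edge let $y(e)=0$. Then $\kappa y$ is integral and $\|y-\nabla u_0\|^2\le t/4$. Let $\nabla u$ be the orthogonal projection of $y$ to the space of gradients. Orthogonality says that $\kappa\nabla u$ has the same divergence as $\kappa y$, so $u$ defines a character. Moreover, $x=\nabla u-\nabla u_0$ satisfies $\|x\|^2\le t/4$.

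Since $h(\pm\frac12+a)\ge\frac14-a^2$ for all $a$, the first sum in (\ref{formula}) is at least $c/16-t/4$. Since $h(a)\le|a|$, the Cauchy--Schwarz inequality bounds the second sum by
$$\sum_{\rm series}|\nabla u(e)|\le\frac t2+\sqrt c\,\|x\|\le\frac t2+\frac{\sqrt{ct}}2\le\frac c{32}+\frac{5t}2.$$
The difference is at least $c/32-O(t)$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
There is a universal constant $C$ such that, if $K_1\ge_d K_2$ and $K_2$ is alternating, then $|d|\,cr(K_2)\le C\,cr(K_1)$.
\end{theorem}

\begin{proof}
We may assume that $K_2$ is nontrivial, and decompose it as in Theorem~\ref{known}({\it i}). Its crossing number is at most the sum of those of its summands.

The crossing number of a $(2,n)$ torus knot is at most three times its genus. So the torus summands contribute at most $3g(K_2)$, and Theorem~\ref{known}({\it iii}) gives $|d|\,g(K_2)\le2g(K_1)-1\le cr(K_1)$.

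Let $J_1,\dots,J_r$ be the hyperbolic summands, if there are any. Lemma~\ref{lower}, Lemma~\ref{upper} and Theorem~\ref{known}({\it ii}) give $cr(J_j)\lesssim\vol(J_j)+m(J_j)$. Since $K_2\ge_1J_1\#\cdots\#J_r$, we have $K_1\ge_dJ_1\#\cdots\#J_r$. Theorem~\ref{tubes} now shows that $|d|\sum_jcr(J_j)\lesssim cr(K_1)$.
\end{proof}

The two examples from the introduction, both found in \cite{SW}, give the following.

\begin{corollary}
If $K$ is a satellite whose pattern knot $P$ is alternating, then $cr(K)\ge cr(P)/C$. If $K$ has period $n$ with alternating quotient $P$, then $cr(K)\ge n\,cr(P)/C$.
\end{corollary}

\section{Closed 3-braids above the trefoil}

In this section we show that (\ref{HSineq}) does not extend from 2-bridge knots to 3-bridge knots.

\begin{theorem}\label{example}
For $k\ge1$, let $L_k$ be the closure of the braid $\sigma_1^3\sigma_2^3(\sigma_1^2\sigma_2^2)^{2k}$. Then $L_k$ is a knot with at most $8k+6$ crossings, and $L_k\ge_{3k+2}3_1$. Hence (\ref{HSineq}) fails for every $L_k$, and the constant in Theorem~\ref{main} is at least $9/8$.
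\end{theorem}

\begin{proof}
The permutation of the braid is a 3-cycle, so $L_k$ is a knot. The trefoil group $\langle a,b\mid aba=bab\rangle$ has the central element $z=(aba)^2$, and $(a,za^{-6})$ is a meridian-longitude pair. Put $x=aba^{-1}=b^{-1}ab$ and $y=bab^{-1}$. Then
$$ba^2b=za^{-2},\qquad ab^2a=zb^{-2},\qquad yx=bab^{-2}ab=a^{-2}ba^2b=za^{-4}.$$

Label the strands at the top of the braid by $(a,b,a)$, and let each crossing change two adjacent labels $(v,w)$ to $(vwv^{-1},v)$. Define the {\it weight} of an arc to be the product of the labels under which it passes, with the latest on the left. The weight conjugates the initial label of the arc to its final label.

The braid $\sigma_1^3\sigma_2^3$ fixes $(a,b,a)$. Its three strands, in the order in which the knot traverses them starting from the first, have weights $yx$, $ab$ and $ba$. Their combined weight is $ba\cdot ab\cdot yx=z^2a^{-6}$. The pure braid $\sigma_1^2\sigma_2^2$ takes $(a,b,a)$ to $(b,a,b)$, with weights $x$, $ba$ and $x$. By symmetry its square fixes $(a,b,a)$, with weights $za^{-4}$, $zb^{-2}$ and $za^{-4}$.

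The labels therefore define an epimorphism taking meridians to meridians. Each of the $3k$ passages of the knot through $(\sigma_1^2\sigma_2^2)^2$ contributes $z$ times a power of the current label. So the weight of the whole knot is $z^{3k+2}$ times a power of $a$. The image of the longitude differs from this weight by a power of $a$ and has exponent sum zero. It is therefore $(za^{-6})^{3k+2}$. Finally, $8k+6<3(3k+2)$, and the ratio tends to $8/9$.
\end{proof}

These knots do not answer Question~\ref{question}, since their crossing numbers still exceed that of the trefoil. The hypothesis that $K_2$ is alternating entered only in Section~5, where it let us recover the crossing number from the geometry. The hypothesis $d\ne0$ is more basic to our method, because a map of degree zero pulls every linking number back to zero. This leaves us with a conjecture and a question.

\begin{conjecture}
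Theorem~\ref{main} holds for all knots $K_2$.
\end{conjecture}

\begin{question}
If $K_1\ge_0K_2$ and $K_2$ is alternating, is $cr(K_2)$ bounded by a linear function of $cr(K_1)$?
\end{question}

\end{document}
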